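\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\spfl}{\mathfrak{sf}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\T}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\title[A Gromoll--Meyer theorem without stationarity]{A Gromoll--Meyer theorem\\ for non stationary semi-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Gromoll--Meyer theorem for almost every metric, and for $C^\infty$-generic metrics, in two open classes of compact semi-Riemannian manifolds. No symmetry is assumed. The first class consists of the Lorentzian manifolds with a continuous family of closed timelike curves, one through each point. The second consists of products, of any signature, with a spacelike and a timelike factor. In the first class the closed spacelike geodesics, graded by the spectral flow, satisfy Morse inequalities for the free loop space relative to the constant loops and the closed timelike curves.
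\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold, the topology of the free loop space forces the existence of closed geodesics. Gromoll and Meyer \cite{GM2} proved that a compact simply connected manifold has infinitely many prime closed geodesics whenever the Betti numbers of its free loop space are unbounded. Over the rationals, this happens exactly when the cohomology algebra needs at least two generators \cite{VPS}. The proof has two halves. Morse theory shows that the closed geodesics carry all the homology of the loop space. Bott's iteration formula \cite{Bott} shows that the iterates of finitely many of them carry only a bounded amount in each large degree.

For indefinite metrics much less is known. Closed timelike geodesics have been obtained by maximizing length under causal assumptions \cite{Tip,Gal}, and from Killing fields \cite{FJP}. Every compact Lorentzian surface has two closed geodesics \cite{Suhr}. A Morse theory for closed spacelike geodesics is available for globally hyperbolic \emph{stationary} spacetimes, where a conservation law removes the negative directions of the action. It gives existence \cite{Mas} and a Gromoll--Meyer theorem \cite{BMP}. With a view to dropping stationarity, Javaloyes and Piccione \cite{JP} replaced the Morse index by the spectral flow, and proved that the spectral flow of the iterates is bounded or grows linearly. This is the second half of the argument of Gromoll and Meyer. The first half was left as a program.

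That program meets two obstacles. The action controls no Sobolev norm, so there is no compactness. Moreover, ordinary cycles of loops have finite dimension, and cannot detect critical points of infinite Morse index. The lack of compactness has real consequences: Allout, Belkacem and Zeghib \cite{ABZ} found compact Lorentzian manifolds with no closed geodesic, and Allout and Chaib \cite{AC} found a complete example of signature $(2,4)$.

The purpose of this paper is to prove the missing half for almost every metric in two open classes. ``Almost every'' has the following meaning: for each metric $g$ in the class and each Riemannian metric $h$, the statement holds for $g+sh$, for Lebesgue almost every $s$ near $0$.

We call a Lorentzian metric \emph{continuously vicious} if through each point there is a closed timelike curve, depending continuously on the point (Definition~\ref{def:cv}). The condition depends only on the light cones, and it is $C^0$-open. On a compact manifold it holds for all conformally stationary metrics. In dimension at least five, any time-orientable metric satisfies it once its cones are suitably widened (Proposition~\ref{prop:examples}). Our main result is that \emph{on a compact manifold with finite fundamental group, almost every continuously vicious metric has a closed spacelike geodesic, and it has infinitely many prime ones unless the universal cover is a rational homology sphere} (Theorem~\ref{thm:main}). In arbitrary signature, we prove the Gromoll--Meyer theorem for almost every metric on a product $M_+\times M_-$ for which the slices $\{x\}\times M_-$ are timelike and one slice $M_+\times\{y_0\}$ is spacelike (Theorem~\ref{thm:mainproduct}). This covers time-periodic spacetimes $M_+\times S^1$ with arbitrary dependence on time. In both classes, the metrics with infinitely many prime closed geodesics form a $C^\infty$-residual set (Corollary~\ref{cor:generic}).

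The Lorentzian statement comes from Morse inequalities in which causality enters the homology (Theorem~\ref{thm:morse}). Closed spacelike geodesics are counted by
\[H_*(\Lambda,\,M\cup\T),\]
where $\Lambda$ is the free loop space, $M$ is the set of constant loops, and $\T$ is the set of closed timelike curves. Thus closed timelike curves force closed spacelike geodesics, which appear as mountain passes between future directed, past directed and constant loops. The exceptional values of $s$ cannot be dispensed with in these inequalities. Indeed, the example on $\Gamma\backslash\mathrm{SL}(2,\R)$ in \cite{ABZ} is continuously vicious. It has no closed geodesic, while almost every nearby metric has infinitely many (Proposition~\ref{prop:ABZ}).

The proofs take place in spaces of geodesic polygons. Section~\ref{sec:local} relates the Hessian of the discrete action to the spectral flow, and adapts the local theory of \cite{GM1,GM2}. In Section~\ref{sec:minimax} we recover compactness from the fact that the derivative of the action with respect to $s$ is a Riemannian energy. This is Struwe's monotonicity argument \cite{Str}. Its use for magnetic flows \cite{Con,AMMP}, where one also looks for mountain passes between constant loops and loops of negative action, is the closest model for our approach. In Section~\ref{sec:morse} we construct cycles of the right dimension by letting each vertex of a polygon slide along a closed timelike curve, and we detect them with the signed Lorentzian lengths of the sides. For products, the saddle geometry is the one used for geodesics with fixed endpoints in \cite{BFM,AM}. The multiplicity results are proved in Section~\ref{sec:mult}.

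Three questions are not settled here. We do not know whether the exceptional set in Theorem~\ref{thm:main} can be non empty, or whether multiplicity holds on rational homology spheres. Nor do we prove that a $C^\infty$-generic compact Lorentzian manifold outside our two classes has a closed geodesic.

\section{Spectral flow and local homology}\label{sec:local}

Throughout, $M$ is a compact connected manifold without boundary, of dimension $n\ge2$, and $h$ is a Riemannian metric on $M$, with norm $|\cdot|$ and distance $d$. Homology has coefficients in $\Z_2$. A \emph{closed geodesic} is a non constant geodesic $\gamma:\R/\Z\to M$, considered up to translations of the parameter. Its iterates are $\gamma^{(m)}(t)=\gamma(mt)$. When we speak of finitely or infinitely many prime closed geodesics, we count their images.

\subsection{A finite dimensional reduction}
Consider a segment
\[g_s=g+sh,\qquad s\in[s_0,s_1],\]
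of semi-Riemannian metrics of index $q$. For $\varepsilon>0$ small, any two points with $d(x,y)<\varepsilon$ are joined by a \emph{short} $g_s$-geodesic $\zeta:[0,1]\to M$, which depends smoothly on $(s,x,y)$ and has $h$-length at most $2d(x,y)$. Moreover, every $g_s$-geodesic arc of $h$-length less than $\varepsilon$ is short and has no conjugate points. We are free to decrease $\varepsilon$.

Set $\sigma_s(x,y)=g_s(\dot\zeta,\dot\zeta)$, and let $u=u(x,y)\in T_xM$ be the initial velocity of the minimal $h$-geodesic $[0,1]\to M$ from $x$ to $y$. Uniformly in $s$,
\begin{equation}\label{eq:sigma}
\sigma_s(x,y)=g_s(u,u)+O(|u|^3),\qquad \partial_s\sigma_s(x,y)=\int_0^1|\dot\zeta|^2\,\mathrm dt\ge d(x,y)^2.
\end{equation}
The formula for $\partial_s\sigma_s$ holds because $\zeta$ is a critical point of the $g_s$-action with fixed endpoints.

Let $P_N$ be the manifold of polygons $x=(x_i)_{i\in\Z/N}$ with $d(x_i,x_{i+1})<\varepsilon$ for all $i$. Define on $P_N$
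\[S_s(x)=N\sum_i\sigma_s(x_i,x_{i+1}),\qquad E(x)=N\sum_id(x_i,x_{i+1})^2.\]
The set $\{E\le R\}$ is compact if $R<N\varepsilon^2$. By \eqref{eq:sigma},
\begin{equation}\label{eq:monotone}
S_{s+\delta}\ge S_s+\delta E\qquad(\delta\ge0).
\end{equation}

A critical point $x$ of $S_s$ with $S_s(x)>0$ has the form $x_i=\gamma(i/N)$, where $\gamma$ is a closed spacelike geodesic of $g_s$. We say that $N$ is \emph{large for $\gamma$} if every arc of $\gamma$ of parameter length $1/N$ has $h$-length less than $\varepsilon$. In this case the polygons $\big(\gamma(t+i/N)\big)_i$, $t\in\R$, form an embedded circle $C^N_\gamma$ of critical points. If $E(x)\le R$, these arcs have length at most $4\sqrt{R/N}$. Hence $N$ is large for $\gamma$ as soon as $N>16R/\varepsilon^2$.

\subsection{Index and spectral flow}
In the rest of this section $s$ is fixed and omitted, $\gamma$ is a closed spacelike geodesic, and $N$ is large for $\gamma$. The Hessian of $S$ at a point of $C_\gamma^N$ is twice the index form, restricted to the broken Jacobi fields. Its kernel is the space of periodic Jacobi fields. So its nullity, which is at most $2n$, and its index $\mathrm n_-(\operatorname{Hess}S)$ are constant along the circle. Set
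\[\ind(\gamma)=\mathrm n_-(\operatorname{Hess}S)-(N-1)q.\]

Suppose that $\gamma$ has a periodic orthonormal frame. Writing the index form of $\gamma|_{[0,t]}$ in this frame and rescaling it to $[0,1]$, one obtains a path $B_t$, $t\in[0,1]$, of Fredholm forms on $H^1(\R/\Z,\R^n)$. Here $B_1$ is the index form of $\gamma$, and $B_0(V,V)=\int_0^1G(V',V')$ with $G$ a constant form of index $q$. The \emph{spectral flow} $\spfl(\gamma)$ is the spectral flow of this path \cite[Section~3]{JP}.

\begin{lem}\label{lem:index}
The integer $\ind(\gamma)$ does not depend on $N$. If $\gamma$ has a periodic orthonormal frame, then $\ind(\gamma)=-\spfl(\gamma)$.
\end{lem}
\begin{proof}
It suffices to compare $N$ with a multiple $N'$. Forgetting vertices defines a submersion $P_{N'}\to P_N$ near $C_\gamma^{N'}$. Its fiberwise critical points are the subdivisions of the polygons of $P_N$, and subdivision preserves $S$.

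The Hessian along a fiber is a direct sum of $N$ forms, one for each arc $\gamma|_{[i/N,(i+1)/N]}$. Each of them is nondegenerate, because the arc has no conjugate points. It remains so while the arc is contracted to a point and the form is rescaled. In the limit we get $\int G(V',V')$ on the piecewise affine fields that vanish at both ends. The index of this form is $q$ times the number of interior vertices. Hence the fiber Hessian is nondegenerate of index $(N'-N)q$, which proves the first claim.

For the same reason, every $B_t$ is nondegenerate on the space of fields that vanish at the points $i/N$. This space does not contribute to the spectral flow. Its $B_t$-orthogonal complements form a continuous family of spaces of dimension $nN$. So $\spfl(\gamma)$ is the index of $B_0$ on the complement at $t=0$, minus the index of $B_1$ on the complement at $t=1$. These indices are $(N-1)q$ and $\mathrm n_-(\operatorname{Hess}S)$.
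\end{proof}

By \cite[Proposition~6.9]{JP}, if $\gamma$ has a periodic orthonormal frame, then there is $\Delta_\gamma\in\R$ such that
\begin{equation}\label{eq:iteration}
\sup_{m\ge1}\big|\ind(\gamma^{(m)})-m\Delta_\gamma\big|<\infty.
\end{equation}

\subsection{Local homology of the iterates}
Let $S$ be a smooth function on a finite dimensional manifold, and let $C$ be an isolated circle of critical points at level $c$. We denote by $H_*(S,C)$ the homology of a Gromoll--Meyer pair of $C$, that is, of its Conley index for the negative gradient flow. We use the following standard properties \cite{GM1,GM2,Chang,Conley}.
\begin{itemize}
\item[(L1)] The space $H_*(S,C)$ is finite dimensional. There are arbitrarily small open neighborhoods $U$ of $C$ with $H_*(U,U\cap\{S<c\})\cong H_*(S,C)$.
\item[(L2)] Suppose that a neighborhood of $C$ is fibered, and that along $C$ the fiber Hessian is nondegenerate of index $k$. Let $Y\supset C$ be the manifold of fiberwise critical points. Then $H_*(S,C)\cong H_{*-k}(S|_Y,C)$.
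\item[(L3)] If the Hessian has constant index $\lambda$ and constant nullity $\nu$ along $C$, then $H_k(S,C)=0$ unless $\lambda\le k\le\lambda+\nu$.
\end{itemize}
Property (L2) is the Morse lemma with parameters followed by the Thom isomorphism, and (L3) is a consequence of it.

A closed geodesic $\gamma$ is \emph{isolated} if no other closed geodesic is $C^1$-close to it. In this case we set
\[H_j(\gamma)=H_{j+(N-1)q}(S,C_\gamma^N).\]
By (L2) and the proof of Lemma~\ref{lem:index}, this does not depend on $N$.

\begin{defin}
The \emph{$j$-th type number} of a metric $g$ is $\mu_j(g)=\sum_\gamma\dim H_j(\gamma)$, where $\gamma$ runs over all closed spacelike geodesics, prime or not. If one of them is not isolated, we set $\mu_j(g)=\infty$ for all $j$.
\end{defin}

\begin{prop}\label{prop:bounded}
Suppose that $g$ has finitely many prime closed spacelike geodesics, and that each has a periodic orthonormal frame. Then $\limsup_{j\to\infty}\mu_j(g)<\infty$.
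\end{prop}
\begin{proof}
All closed spacelike geodesics are isolated, since only finitely many have action below a given bound. Fix a prime one, $\gamma$. By (L3), $H_j(\gamma^{(m)})\ne0$ implies $0\le j-\ind(\gamma^{(m)})\le2n$. By \eqref{eq:iteration}, for large $j$ this holds for no $m$ if $\Delta_\gamma\le0$, and for a bounded number of $m$ if $\Delta_\gamma>0$.

It remains to bound $\dim H_*(\gamma^{(m)})$ independently of $m$, and here we follow \cite{GM2}. Let $D$ be a common multiple of the orders of the roots of unity in the spectrum of the linearized Poincar\'e map of $\gamma$. Set $k=\gcd(m,D)$. Then $\gamma^{(m)}$ and $\gamma^{(k)}$ have the same nullity.

Take $N=mN_0$ with $N_0$ large for $\gamma$. The shift of the vertices by $kN_0$ generates a finite group of isometries of $P_N$ that preserves $S$. Its fixed set $Y$ is a copy of $P_{kN_0}$, on which $S$ is $(m/k)^2$ times the action of $P_{kN_0}$. Under this identification $C^N_{\gamma^{(m)}}$ is $C^{kN_0}_{\gamma^{(k)}}$. By invariance, the gradient of $S$ is tangent to $Y$, and the Hessian splits into a tangent and a normal part. The normal part is nondegenerate, because the two nullities agree. Applying (L2) to a tubular neighborhood of $Y$ gives $\dim H_*(\gamma^{(m)})=\dim H_*(\gamma^{(k)})$. Finally, $k$ takes finitely many values.
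\end{proof}

\section{A minimax principle for almost every metric}\label{sec:minimax}

In this section and the next one we write $L=\{S_{s_1}\le0\}\subset P_N$. By \eqref{eq:monotone}, $S_s\le0$ on $L$ for all $s\in[s_0,s_1]$.

\begin{prop}\label{prop:minimax}
Let $j\in\Z$, $\beta\ge1$, $0<a<b$ and $s'\in[s_0,s_1)$. Suppose that for all large $N$ there is a subspace $V_N\subset H_{j+(N-1)q}(P_N,L)$ of dimension $\beta$ such that:
\begin{itemize}
\item[(i)] $V_N$ lies in the image of $H_*(\{S_{s_1}<b\},L)$;
\item[(ii)] the map $V_N\to H_*(P_N,\{S_{s'}<a\})$ is injective.
\end{itemize}
Then $\mu_j(g_s)\ge\beta$ for almost every $s\in[s',s_1]$.
\end{prop}
\begin{proof}
Fix $R>0$, and then fix $N>16R/\varepsilon^2$ for which $V_N$ exists. For $L\subset X\subset P_N$, let $V(X)$ be the intersection of $V_N$ with the image of $H_*(X,L)$. For $1\le i\le\beta$ define
\[c_i(s)=\inf\big\{c>0:\dim V(\{S_s<c\})\ge i\big\}.\]
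By (i), (ii) and \eqref{eq:monotone}, each $c_i$ is a nondecreasing function from $[s',s_1]$ to $[a,b]$. Hence, outside a set of measure at most $\beta b/R$, all the $c_i$ are differentiable with derivative less than $R$. We prove that $\mu_j(g_s)\ge\beta$ at every such $s<s_1$. Since $R$ is arbitrary, the proposition follows.

We may assume that all closed spacelike geodesics of $g_s$ are isolated. Suppose that a number $c$ occurs exactly $m$ times among the $c_i(s)$, say $c=c_i(s)=\dots=c_{i+m-1}(s)$. It suffices to show that the closed geodesics of action $c$ contribute at least $m$ to $\mu_j(g_s)$. Write $S=S_s$. Since $V_N$ is finite dimensional and cycles are compact,
\begin{equation}\label{eq:below}
\dim V(\{S<c\})\le i-1.
\end{equation}

The critical points in the compact set $\{E\le R,\ S=c\}$ lie on finitely many circles $C_\gamma^N$. Let $U$ be a union of disjoint neighborhoods of these circles as in (L1); it may be empty. Put $X=\{S<c\}\cup U$. Choose a smooth function $\chi\ge0$, with compact support in $\{S>0\}$, that is positive on $\{E\le R,\ S=c\}$. Let $\phi$ be the time one map of the vector field $-\chi\nabla S$. It is homotopic to the identity relative to $L$, and it maps $\{S<c\}$ into itself. The open set $\phi^{-1}(X)$ contains $\{E\le R,\ S\le c\}$. By compactness, it contains $\{E\le R,\ S\le c+\eta\}$ for some $\eta>0$.

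Now choose $0<\delta<\eta/R$ with $c_{i+m-1}(s+\delta)<c+R\delta$, and set $X'=\{S_{s+\delta}<c+R\delta\}$. Then $\dim V(X')\ge i+m-1$. By \eqref{eq:monotone}, a point of $X'$ with $S\ge c$ satisfies $E\le R$ and $S\le c+\eta$. Hence $\phi(X')\subset X$, and so $\dim V(X)\ge i+m-1$.

Comparing with \eqref{eq:below}, the exact sequence of the triple $(X,\{S<c\},L)$ shows that $H_{j+(N-1)q}(X,\{S<c\})$ has dimension at least $m$. By excision and (L1), this group is the direct sum of the groups $H_j(\gamma)$ of our circles.
\end{proof}

\section{The Morse inequalities}\label{sec:morse}

\subsection{Continuously vicious metrics}
A spacetime is called totally vicious if every point lies on a closed timelike curve. We ask that these curves can be chosen in a family.

\begin{defin}\label{def:cv}
A Lorentzian metric on $M$ is \emph{continuously vicious} if there is a smooth map $\Phi:M\times\R/\Z\to M$ such that, for every $x$, the curve $\theta\mapsto\Phi(x,\theta)$ is timelike and $\Phi(x,0)=x$.
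\end{defin}

The condition is $C^0$-open and conformally invariant, and it is preserved when the timelike cones are widened. Such a metric is time-oriented by $\partial_\theta\Phi(\cdot,0)$, and then all the curves $\Phi(x,\cdot)$ are future directed.

\begin{prop}\label{prop:examples}
Let $g$ be a Lorentzian metric on $M$.
\begin{itemize}
\item[(a)] If the orbits of some circle action are timelike, then $g$ is continuously vicious. This is the case if $g$ has a timelike conformal Killing field.
\item[(b)] If $g$ is time-orientable and $n\ge5$, there is a $1$-form $\vartheta$ with spacelike kernel such that $g-\lambda\,\vartheta\otimes\vartheta$ is continuously vicious for all large $\lambda$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The action itself serves as $\Phi$. After a conformal change, a timelike conformal Killing field $K$ is a unit Killing field. Its flow preserves the Riemannian metric $g+2K^\flat\otimes K^\flat$, so its closure is a torus. A circle subgroup with generator close to $K$ has timelike orbits; compare \cite{FJP}.

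(b) The vanishing of $\mathrm d\vartheta$ on $\ker\vartheta$ at a point is a condition of codimension $(n-1)(n-2)/2>n$ on the $1$-jet of $\vartheta$. By transversality, we can choose $\vartheta$ with spacelike kernel so that it occurs nowhere. Using cut-off functions, choose finitely many sections $X_k,Y_k$ ($k=1,2,\dots$) of $\ker\vartheta$ such that the functions $\mathrm d\vartheta(X_k,Y_k)$ are nonnegative and have positive sum. Set
\[Z(x,\theta)=\sum_k\big((\cos2\pi k\theta-1)X_k(x)+\sin(2\pi k\theta)\,Y_k(x)\big).\]
Let $\nabla$ and $\exp$ refer to $h$. The mean over $\theta$ of $(\nabla_Z\vartheta)(\partial_\theta Z)$ is $m(x)=\pi\sum_kk\,\mathrm d\vartheta(X_k,Y_k)>0$. So there is a function $A(x,\theta)$, periodic in $\theta$, with $A(x,0)=0$ and $\partial_\theta A+(\nabla_Z\vartheta)(\partial_\theta Z)=m$. Take a vector field $T$ with $\vartheta(T)=1$, and put $\Phi=\exp_x(\eta Z+\eta^2AT)$. Then $\vartheta(\partial_\theta\Phi)=\eta^2m+O(\eta^3)$, which is positive for small $\eta$. With $\eta$ fixed, $\partial_\theta\Phi$ is timelike for all large $\lambda$.
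\end{proof}

Let $\Lambda=C^1(\R/\Z,M)$, and identify $M$ with the set of constant loops. Let $\T_s=\T_s^+\sqcup\T_s^-$ be the open set of future directed and past directed $g_s$-timelike loops. It decreases as $s$ increases.

\begin{teo}[Morse inequalities]\label{thm:morse}
Suppose that the metrics $g_s$, $s\in[s_0,s_1]$, are Lorentzian, and that $g_{s_1}$ is continuously vicious. Let $\beta_j\le\infty$ be the rank of
\[H_j(\Lambda,M\cup\T_{s_1})\longrightarrow H_j(\Lambda,M\cup\T_{s_0}).\]
Then, for almost every $s\in[s_0,s_1]$, we have $\mu_j(g_s)\ge\beta_j$ for all $j$.
\end{teo}

The proof occupies the next two subsections. Fix $j$, a finite number $1\le\beta\le\beta_j$, and $s'\in(s_0,s_1)$. It suffices to verify the assumptions of Proposition~\ref{prop:minimax}.

\subsection{An invariant of cycles of polygons}\label{sub:invariant}
Fix $\rho_0>0$ small, and let $\Lambda^0$ be the open set of loops $z$ contained in the $h$-ball of radius $\rho_0$ about $z(0)$. It deformation retracts onto $M$, and it is disjoint from $\T_{s_0}$. Hence
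\[H_*(\Lambda,M\cup\T_{s_0})\cong H_*(\Lambda,\Lambda^0\cup\T_{s_0}).\]

We first turn polygons into $C^1$ loops. Embed $M$ in a Euclidean space, and let $\Pi$ be the nearest point projection onto $M$. For $x\in P_N$, let $p$ be the piecewise affine loop with $p(i/N)=x_i$. Define a continuous map $\iota:P_N\to\Lambda$ by
\[\iota(x)(t)=\Pi\Big(N\int_{t-1/2N}^{t+1/2N}p\Big).\]
The velocity of $\iota(x)$ is $N$ times a convex combination of the images under $\mathrm d\Pi$ of two consecutive chords $x_{i+1}-x_i$. The length of $\iota(x)$ is therefore $O(\sqrt{E(x)})$. So there is $\rho>0$, independent of $N$, with $\iota(\{E<\rho\})\subset\Lambda^0$. For $z\in\Lambda$, the loops $\iota\big((z(i/N))_i\big)$ converge to $z$ in $\Lambda$ as $N\to\infty$, uniformly for $z$ in compact sets.

Set $\delta=(s'-s_0)/3$ and $\hat g=g_{s_0+\delta}$. For $v\in TM$, let $\psi(v)=\pm\sqrt{-\hat g(v,v)}$ if $v$ is $\hat g$-timelike, with the sign $+$ when $v$ is future directed. Let $\psi(v)=0$ otherwise. Then $\psi$ is continuous, and $\psi(\lambda v)=\lambda\psi(v)$ for all real $\lambda$. For $x\in P_N$ write $u_i=u(x_i,x_{i+1})$ and $\psi_i=\psi(u_i)$. Define
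\begin{align*}
\cZ&=\{x\in P_N:\text{all the $\psi_i$ are equal}\},\\
Q&=\{E<\rho\}\cup\{\text{all }\psi_i>0\}\cup\{\text{all }\psi_i<0\}.
\end{align*}
The set $\cZ$ is closed and $Q$ is open.

\begin{lem}\label{lem:Q}
If $\varepsilon$ is small enough, then for all $N$
\[\iota(Q)\subset\Lambda^0\cup\T_{s_0},\qquad \{S_{s'}<\delta\rho\}\subset(P_N\setminus\cZ)\cup Q.\]
\end{lem}
\begin{proof}
The $h$-unit vectors in the closed future cone of $\hat g$ form a compact subset of the open future cone of $g_{s_0}$. So, if $\varepsilon$ is small and all $\psi_i>0$, the projected chords that make up the velocity of $\iota(x)$ are future $g_{s_0}$-timelike. The same is then true of their convex combinations. The case where all $\psi_i<0$ is symmetric, and the first inclusion follows.

If $x\in\cZ\setminus Q$, then all $\psi_i$ vanish and $E(x)\ge\rho$. Thus $g_{s'}(u_i,u_i)\ge2\delta|u_i|^2$ for all $i$. For small $\varepsilon$, \eqref{eq:sigma} gives $S_{s'}(x)\ge\delta E(x)\ge\delta\rho$.
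\end{proof}

Let $\R^N_0\subset\R^N$ be the hyperplane of vectors with zero sum, and let $\Psi(x)\in\R_0^N$ be the orthogonal projection of $(\psi_i)_i$. Then $\cZ=\Psi^{-1}(0)$. Let $\omega\in H^{N-1}(P_N,P_N\setminus\cZ)$ be the pull-back by $\Psi$ of the generator of $H^{N-1}(\R^N_0,\R^N_0\setminus0)$. Put $a=\delta\rho$. Using Lemma~\ref{lem:Q}, we define a homomorphism $\mathcal D$ as the composition
\begin{multline}\label{eq:D}
H_{j+N-1}(P_N,L)\to H_{j+N-1}(P_N,\{S_{s'}<a\})\to H_{j+N-1}\big(P_N,(P_N\setminus\cZ)\cup Q\big)\\
\xrightarrow{\ \omega\,\cap\ }H_j(P_N,Q)\xrightarrow{\ \iota_*\ }H_j(\Lambda,\Lambda^0\cup\T_{s_0}).
\end{multline}

\subsection{Construction of the cycles}
Choose a compact polyhedral pair $(W,W_0)$, a map $f:(W,W_0)\to(\Lambda,M\cup\T_{s_1})$, and a subspace $V\subset H_j(W,W_0)$ of dimension $\beta$ on which
\[f_*:H_j(W,W_0)\to H_j(\Lambda,\Lambda^0\cup\T_{s_0})\]
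is injective. We write $w(t)$ for $f(w)(t)$. For $w\in W_0$, set $e_w=1$, $-1$ or $0$ according to whether the loop $w$ is future directed, past directed or constant. This function is locally constant on $W_0$.

Choose compact neighborhoods $O^\pm$ of the sets $\{e_w=\pm1\}$ in $W$, with $f(O^\pm)\subset\T^\pm_{s_1}$. Choose a continuous function $\chi:W\to[0,1]$ that equals $1$ on these two sets and is supported in the interior of $O^+\cup O^-$. Let $r>0$ be a parameter. For $\theta\in\R$, let $\theta^w$ be the point of the interval $[-r\chi(w),r\chi(w)]$ closest to $\theta$. Define
\[F_w(t,\theta)=\Phi\big(w(t\pm\theta^w),\ \theta-\theta^w\big),\]
with the sign $\pm$ on $O^\pm$. Elsewhere $\theta^w=0$, and the sign is irrelevant.

Thus $F_w(t,0)=w(t)$. For $|\theta|<r\chi(w)$ the curve $F_w(t,\cdot)$ runs along the timelike loop $w$ towards the future, and beyond this interval it follows $\Phi$. The maps $F_w$ are Lipschitz, uniformly in $w$ and $r$. The vectors $\partial_\theta F_w$ lie in a compact set of future $g_{s_1}$-timelike vectors that does not depend on $r$.

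Since future cones are convex, a short chord of a curve with velocities in this compact set is again uniformly timelike. Precisely, there is a compact set $\mathcal K$ of future $g_{s_1}$-timelike vectors such that, for every such curve $\zeta$ and every $\lambda$ of small absolute value,
\begin{equation}\label{eq:chord}
u\big(\zeta(\theta),\zeta(\theta+\lambda)\big)=\lambda Y\quad\text{for some }Y\in\mathcal K.
\end{equation}

For $\theta\in\R^N_0$, indexed by $\Z/N$, put $\tau_i=\theta_{i+1}-\theta_i$ and $\|\theta\|^2=N\sum_i\tau_i^2$. The map $\theta\mapsto\tau$ is a linear automorphism of $\R_0^N$. Let $B=\{\|\theta\|\le r\}$, a ball of dimension $N-1$. On $B$ we have $|\tau_i|\le r/\sqrt N$ and $|\theta_i|\le\sum_k|\tau_k|\le r$. For $N$ large, define
\[\mathcal G:W\times B\to P_N,\qquad \mathcal G(w,\theta)=\big(F_w(i/N,\theta_i)\big)_i.\]

\begin{lem}\label{lem:estimates}
There are constants $c,C>0$, independent of $r$, such that the following holds at $x=\mathcal G(w,\theta)$ when $N$ is large in terms of $r$:
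\begin{equation}\label{eq:estimates}
S_{s_1}(x)\le C-c\|\theta\|^2,\qquad N\sum_i\psi_i\tau_i\ge c\|\theta\|^2-C.
\end{equation}
If moreover $w\in W_0$, then $S_{s_1}(x)\le0$, and $\psi_i$ has the same sign ($+$, $-$ or $0$) as $\lambda_i=\tau_i+e_w/N$.
\end{lem}
\begin{proof}
By \eqref{eq:chord} and the Lipschitz bound in $t$, we have $u_i=\tau_iY_i+Z_i$, where $Y_i\in\mathcal K$ and $|Z_i|\le C_0/N$. Choose $C_1$ so large that, whenever $N|\tau_i|\ge C_1$, the vector $u_i/\tau_i$ lies in a fixed compact neighborhood of $\mathcal K$ made of future $g_{s_1}$-timelike vectors.

The steps $|u_i|$ tend to $0$ uniformly as $N\to\infty$. So, for the indices with $N|\tau_i|\ge C_1$, \eqref{eq:sigma} gives $\sigma_{s_1}(x_i,x_{i+1})\le-c\tau_i^2$. For the same indices, $\psi_i\tau_i=\tau_i^2\,\psi(u_i/\tau_i)\ge c\tau_i^2$. For the other indices, the three quantities $\sigma_{s_1}(x_i,x_{i+1})$, $\psi_i\tau_i$ and $\tau_i^2$ are $O(N^{-2})$. Summing over $i$ gives \eqref{eq:estimates}.

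If $e_w=\pm1$, then $x_i=w(i/N\pm\theta_i)$, because $|\theta_i|\le r$. If $e_w=0$, then $x_i=\Phi(w(0),\theta_i)$. In each case all vertices lie on a single timelike curve, and \eqref{eq:chord} gives $u_i=\lambda_iY_i$ with $Y_i\in\mathcal K$. The last two claims follow.
\end{proof}

Fix $r$ with $cr^2>C$, and fix $b>\max(a,C)$. Set
\[X=W\times B,\qquad \partial X=(W_0\times B)\cup(W\times\partial B).\]
By Lemma~\ref{lem:estimates}, $\mathcal G$ maps $(X,\partial X)$ into $(\{S_{s_1}<b\},L)$. Define
\[\Theta:H_j(W,W_0)\to H_{j+N-1}(P_N,L),\qquad\Theta(\xi)=\mathcal G_*(\xi\times[B]).\]

\begin{lem}\label{lem:DTheta}
For $N$ large, $\mathcal D\circ\Theta=f_*$.
\end{lem}
\begin{proof}
On $W\times\partial B$ we have $\langle\Psi\circ\mathcal G,\tau\rangle=\sum_i\psi_i\tau_i>0$, by \eqref{eq:estimates}. So the linear homotopy from $\Psi\circ\mathcal G$ to $\tau$ does not vanish there. Hence the restriction of $\mathcal G^*\omega$ to $(X,W\times\partial B)$ is the pull-back of the generator of $H^{N-1}(B,\partial B)$. Therefore
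\begin{equation}\label{eq:cap}
\mathcal G^*\omega\cap(\xi\times[B])=\xi\times[0]\quad\text{in }H_j(X,W_0\times B).
\end{equation}

To push this identity forward by $\mathcal G$, we must replace $W_0\times B$ by a subset that is mapped into $Q$. Let $A=\partial X\setminus\mathcal G^{-1}(\cZ)$; it contains $W\times\partial B$. Let $A_0$ be the set of $(w,\theta)\in W_0\times\operatorname{int}B$ such that
\[e_w\lambda_i>0\ \text{ for all $i$, if }e_w\ne0;\qquad \|\theta\|<r_0,\ \text{ if }e_w=0.\]
Here $r_0>0$ is so small that $E\circ\mathcal G<\rho$ in the second case. By Lemma~\ref{lem:estimates}, $\mathcal G(A_0)\subset Q$.

Both $A$ and $A_0$ are open in $\partial X$, and they cover it. Indeed, suppose that $w\in W_0$ and $\mathcal G(w,\theta)\in\cZ$. Then all the $\lambda_i$ have the same sign. Since $\sum_i\lambda_i=e_w$, this is the sign of $e_w$. When $e_w=0$, this means that $\theta=0$. In all cases $(w,\theta)\in A_0$.

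The class $\kappa=\mathcal G^*\omega\cap(\xi\times[B])$ is thus defined in $H_j(X,A_0)$. Naturality of the cap product gives $\mathcal G_*\kappa=\omega\cap\Theta(\xi)$ in $H_j(P_N,Q)$. Naturality also applies to the inclusions of triads
\[(X;A,A_0)\subset(X;A,W_0\times B)\supset(X;W\times\partial B,W_0\times B),\]
in each of which the two subspaces form an excisive couple with union $\partial X$. It shows that the image of $\kappa$ in $H_j(X,W_0\times B)$ is the class \eqref{eq:cap}.

Over each of the three sets where $e_w$ is constant, $A_0$ is a product with a convex set containing $0$. So $H_j(X,A_0)\to H_j(X,W_0\times B)$ is an isomorphism, and $\kappa=\xi\times[0]$. Consequently $\mathcal D\Theta(\xi)=\big(\iota\circ\mathcal G(\cdot,0)\big)_*\xi$.

Finally, $\mathcal G(w,0)=(w(i/N))_i$, so $\iota\circ\mathcal G(\cdot,0)$ converges uniformly to $f$. As $\Lambda^0\cup\T_{s_0}$ is open, the two are homotopic as maps of pairs when $N$ is large.
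\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
Take $V_N=\Theta(V)$. Assumption (i) of Proposition~\ref{prop:minimax} holds by construction. By Lemma~\ref{lem:DTheta}, $V_N$ has dimension $\beta$ and $\mathcal D$ is injective on it. Since $\mathcal D$ factors through $H_*(P_N,\{S_{s'}<a\})$, assumption (ii) holds. The numbers $a$ and $b$ do not depend on $N$. Hence $\mu_j(g_s)\ge\beta$ for almost every $s\in[s',s_1]$. It remains to let $j$ and $\beta$ vary, and to let $s'$ tend to $s_0$ along a sequence.
\end{proof}

\begin{rem}\label{rem:classes}
The spaces $\Lambda$ and $P_N$ split according to free homotopy classes, and all the constructions above respect this splitting. So Theorem~\ref{thm:morse} holds in each free homotopy class separately.
\end{rem}

\subsection{Product manifolds}
For products the same scheme works in any signature, and it is simpler. We write $\Lambda_+$ for the free loop space of $M_+$.

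\begin{teo}\label{thm:morseproduct}
Let $M=M_+\times M_-$, with $\dim M_-=q$. Suppose that $g_{s_1}$ is negative definite on every slice $\{x\}\times M_-$, and that $g_{s_0}$ is positive definite on one slice $M_+\times\{y_0\}$. Then, for almost every $s\in[s_0,s_1]$,
\[\mu_{j+q}(g_s)\ge\dim H_j(\Lambda_+,M_+)\quad\text{for all }j.\]
\end{teo}
\begin{proof}
Fix Riemannian metrics on $M_\pm$, and let $E_\pm$ be the corresponding discrete energies. Define $\iota_+$, $\Lambda^0_+$ and $\rho$ for $M_+$ as in Subsection~\ref{sub:invariant}. Let $f:(W,W_0)\to(\Lambda_+,M_+)$ be a map from a compact polyhedral pair, and let $V\subset H_j(W,W_0)$ be a subspace on which $f_*$ is injective.

In the closed manifold $M_-^N$, consider the open sets $B=\{E_-<2r^2\}$ and $B'=\{r^2<E_-<2r^2\}$. By excision, the fundamental class of $M_-^N$ gives a class $[B]\in H_{Nq}(B,B')$. For $N$ large, define $\mathcal G:W\times B\to P_N$ by $\mathcal G(w,y)_i=(w(i/N),y_i)$.

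The steps in $M_+$ are $O(1/N)$, and $g_{s_1}$ is negative definite on $TM_-$. So \eqref{eq:sigma} gives $S_{s_1}\circ\mathcal G\le C-cE_-(y)$, with constants independent of $r$, and $S_{s_1}\circ\mathcal G\le0$ when $w\in W_0$. Fix $r$ with $cr^2>C$. We obtain classes
\[\Theta(\xi)=\mathcal G_*(\xi\times[B])\in H_{j+Nq}(P_N,L),\]
which are carried by $\{S_{s_1}<C+1\}$.

Let $\cZ$ be the set of polygons contained in $M_+\times\{y_0\}$, and let $Q=\{E_+<\rho\}$. If $\varepsilon$ is small, then $S_{s_0}\ge c'E_+$ on $\cZ$, for some $c'>0$. Hence $\{S_{s_0}<c'\rho\}\subset(P_N\setminus\cZ)\cup Q$. Let $\bar y_0\in M_-^N$ be the constant polygon at $y_0$. Let $\omega\in H^{Nq}(P_N,P_N\setminus\cZ)$ be the pull-back of the generator of $H^{Nq}(M_-^N,M_-^N\setminus\{\bar y_0\})$. Define $\mathcal D$ as in \eqref{eq:D}, with $s'=s_0$ and $a=c'\rho$, and with $\iota$ replaced by the projection to $M_+^N$ followed by $\iota_+$.

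This time $\mathcal G(W_0\times B)\subset Q$ and $\mathcal G(W\times B')\cap\cZ=\emptyset$. Also, $\mathcal G^*\omega$ is the pull-back of a class on $(B,B')$ that takes the value $1$ on $[B]$. So $\mathcal G^*\omega\cap(\xi\times[B])=\xi\times[\bar y_0]$, and $\mathcal D\circ\Theta=f_*$ for $N$ large. Since $j+Nq=(j+q)+(N-1)q$, Proposition~\ref{prop:minimax} applies to $V_N=\Theta(V)$ in degree $j+q$.
\end{proof}

\section{Multiplicity of closed geodesics}\label{sec:mult}

\subsection{Almost every metric}
On a simply connected manifold, every homology class of loops can be represented by future directed loops, and also by past directed ones. A homology between the two representatives is a relative cycle.

\begin{lem}\label{lem:topology}
Keep the assumptions of Theorem~\ref{thm:morse}.
\begin{itemize}
\item[(a)] If $g_{s_1}$ has a contractible closed timelike curve, then $\beta_1\ge1$.
\item[(b)] If $M$ is simply connected, then $\beta_{j+1}\ge\dim H_j(\Lambda)$ for all $j$.
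\end{itemize}
\end{lem}
\begin{proof}
The space $M\cup\T_{s_0}$ is the topological disjoint union of $M$, $\T^+_{s_0}$ and $\T_{s_0}^-$. So a path from a constant loop to a timelike loop has nonzero boundary in $H_0(M\cup\T_{s_0})$. This proves (a).

For (b), define $J_k:\Lambda\to\Lambda$ by $J_k(z)(t)=\Phi(z(t),kt)$, for $k\in\Z$. It preserves the fibers of the evaluation $z\mapsto z(0)$. On the fiber over $x$ it is homotopic to concatenation with the $k$-th iterate of $\Phi(x,\cdot)$. Hence $J_k$ is a weak homotopy equivalence.

Since $M$ is simply connected, $H_j(\Lambda)$ is finite dimensional, so it is carried by a compact set of loops. The velocity of $J_k(z)$ is $k\,\partial_\theta\Phi+\partial_x\Phi(\dot z)$. For $k$ large, $J_{\pm k}$ therefore maps this compact set into $\T_{s_1}^\pm$. It follows that both maps $H_j(\T_{s_1}^\pm)\to H_j(\Lambda)$ are onto.

Given $\alpha\in H_j(\Lambda)$, choose preimages $\alpha^\pm\in H_j(\T^\pm_{s_1})$. Then $\alpha^++\alpha^-$ is the boundary of a class $\hat\alpha\in H_{j+1}(\Lambda,M\cup\T_{s_1})$. The composition
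\[H_{j+1}(\Lambda,M\cup\T_{s_0})\xrightarrow{\ \partial\ }H_j(M\cup\T_{s_0})\to H_j(\T_{s_0}^+)\to H_j(\Lambda),\]
whose middle arrow is the projection onto a direct summand, sends the image of $\hat\alpha$ to $\alpha$. This proves (b).
\end{proof}

\begin{teo}\label{thm:main}
Let $g$ be a continuously vicious Lorentzian metric on a compact manifold $M$, and let $h$ be a Riemannian metric. For almost every $s$ in a neighborhood of $0$, the following hold.
\begin{itemize}
\item[(a)] If $g$ has a contractible closed timelike curve, in particular if $\pi_1(M)$ is finite, then $g+sh$ has a closed spacelike geodesic.
\item[(b)] If $\pi_1(M)$ is finite, and the $\Z_2$-Betti numbers of the free loop space of the universal cover $\widetilde M$ are unbounded, then $g+sh$ has infinitely many prime closed spacelike geodesics.
\end{itemize}
When $\pi_1(M)$ is finite, the Betti number condition holds whenever $\widetilde M$ is not a rational homology sphere.
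\end{teo}
\begin{proof}
Choose $s_0<0<s_1$ so small that all the $g_s$ are continuously vicious Lorentzian metrics, and, in case (a), that the given curve is $g_{s_1}$-timelike. By Theorem~\ref{thm:morse} and Lemma~\ref{lem:topology}(a), $\mu_1(g_s)\ge1$ for almost every $s$. This proves (a).

For (b), let $k$ be the order of $\pi_1(M)$. The map $\Phi(x,k\theta)$ lifts to $\widetilde M$, so the lifted metrics are continuously vicious. Each closed geodesic of $M$ is covered by finitely many closed geodesic images in $\widetilde M$. So we may assume that $M$ is simply connected. Then $M$ is orientable and time-orientable, and every closed geodesic has a periodic orthonormal frame. By Theorem~\ref{thm:morse} and Lemma~\ref{lem:topology}(b), for almost every $s$ we have
\[\mu_{j+1}(g_s)\ge\dim H_j(\Lambda)\quad\text{for all }j.\]
The right hand side is finite for each $j$, and unbounded. By Proposition~\ref{prop:bounded}, $g_s$ has infinitely many prime closed spacelike geodesics.

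For the last claim, note that $\widetilde M$ is compact and Lorentzian, so its Euler characteristic vanishes. If its rational cohomology had a single generator, that generator would have odd degree, and $\widetilde M$ would be a rational homology sphere. Otherwise the rational Betti numbers of its free loop space are unbounded, by \cite{VPS}. The $\Z_2$-Betti numbers are at least as large.
\end{proof}

\begin{teo}\label{thm:mainproduct}
Let $M=M_+\times M_-$ be compact. Suppose that $\pi_1(M_+)$ is finite, and that the $\Z_2$-Betti numbers of the free loop space of $\widetilde M_+$ are unbounded. Let $g$ be a semi-Riemannian metric that is negative definite on every slice $\{x\}\times M_-$ and positive definite on some slice $M_+\times\{y_0\}$. Then, for every Riemannian metric $h$ and almost every $s$ in a neighborhood of $0$, the metric $g+sh$ has infinitely many prime closed spacelike geodesics.
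\end{teo}
\begin{proof}
Passing to a finite cover, we may assume that $M_+$ is simply connected and that $M_-$ is orientable. Then $TM$ and its maximal timelike subbundle $TM_-$ are orientable, so every closed geodesic has a periodic orthonormal frame. For $j>\dim M_++1$ we have $H_j(\Lambda_+,M_+)\cong H_j(\Lambda_+)$. Now apply Theorem~\ref{thm:morseproduct} and Proposition~\ref{prop:bounded}.
\end{proof}

\subsection{Generic metrics}
A closed spacelike geodesic is \emph{nondegenerate} if its only periodic Jacobi fields are the constant multiples of $\dot\gamma$. The perturbation below is of the kind used for the bumpy metric theorem \cite{BJP}.

\begin{cor}\label{cor:generic}
Let $\mathcal U$ be the open set of all metrics on $M$ that satisfy the assumptions of Theorem~\ref{thm:main}(b), or of Theorem~\ref{thm:mainproduct}. The metrics with infinitely many prime closed spacelike geodesics form a residual subset of $\mathcal U$ in the $C^\infty$ topology. Under the assumptions of Theorem~\ref{thm:main}(a), the metrics with a closed spacelike geodesic contain an open and dense subset.
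\end{cor}
\begin{proof}
The set of metrics with at least $m$ nondegenerate prime closed spacelike geodesics is open, by the implicit function theorem applied to the Poincar\'e maps. By the two theorems, it suffices to show that $m$ given prime closed spacelike geodesics can be made nondegenerate by an arbitrarily small perturbation.

Let $\gamma$ be one of them. These geodesics meet themselves and each other at finitely many points. So there is a small ball that meets $\gamma$ in one arc, traversed once, and misses the others. Take $\varphi\ge0$ supported in this ball and vanishing on the arc, with Hessian positive definite in the normal directions along a subarc.

The curve $\gamma$ is a geodesic of $(1+\lambda\varphi)g$ for all small $\lambda$. Its index form is $I+\lambda I'$, where $I'(V,V)$ is a positive multiple of $\int\operatorname{Hess}\varphi(V,V)\,\mathrm dt$. A periodic Jacobi field with $I'(V,V)=0$ is tangent to $\gamma$ along the subarc. Hence it is a constant multiple of $\dot\gamma$.

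Suppose that $\gamma$ is degenerate for a sequence of nonzero values $\lambda_k\to0$. Choose periodic Jacobi fields $V_k$ for these values, with $V_k(0)\perp\dot\gamma(0)$ and with initial data of norm one. A subsequence converges to a periodic Jacobi field $V$ of $g$ that is not a multiple of $\dot\gamma$. From $(I+\lambda_kI')(V_k,V)=0$ and $I(V_k,V)=0$ we get $I'(V_k,V)=0$. Thus $I'(V,V)=0$, a contradiction. So $\gamma$ is nondegenerate for all small $\lambda\ne0$. We treat the $m$ geodesics one after the other.
\end{proof}

\subsection{An exceptional metric}
In suitable linear coordinates $(x,y,z)$ on $\mathfrak{sl}(2,\R)$, the Killing form is $\kappa=2y^2+4xz$. Let $g$ be the left invariant Lorentzian metric on $G=\mathrm{SL}(2,\R)$ given by $\kappa+4yz$, and let $\Gamma$ be a cocompact lattice. It is proved in \cite[Subsection~4.1]{ABZ} that $(\Gamma\backslash G,g)$ has no closed geodesic. The next result shows that Theorem~\ref{thm:morse} fails with ``every'' in place of ``almost every''.

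\begin{prop}\label{prop:ABZ}
The metric $g$ on $\Gamma\backslash G$ is continuously vicious. For every Riemannian metric $h$, we have $\beta_1=\infty$ on a small interval about $0$. For almost every $s$ in this interval, $g+sh$ has infinitely many prime closed spacelike geodesics.
\end{prop}
\begin{proof}
The vector $(1,0,-1)$ is timelike, and $\kappa$ is negative on it. So it generates a circle subgroup, whose right action has timelike orbits. The vector $v=(0,-1,1)$ is also timelike, and $\kappa(v)>0$. Choose $s_0<0<s_1$ so small that all the $g_s$ are Lorentzian and both left invariant fields are $g_{s_1}$-timelike.

Let $X\in\mathfrak{sl}(2,\R)$ satisfy $\kappa(X)>0$ and $\exp X\in\Gamma$. The loops $t\mapsto\Gamma\exp(tX)p$, for $p\in G$, are all freely homotopic. Their velocities are the left invariant vectors $\mathrm{Ad}_{p^{-1}}X$. These fill the one-sheeted hyperboloid $\{\kappa=\kappa(X)\}$, which contains positive multiples of both $v$ and $-v$. So this free homotopy class meets both $\T^+_{s_1}$ and $\T_{s_1}^-$, and it contributes at least $1$ to $\beta_1$.

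By Remark~\ref{rem:classes}, for almost every $s$ each of these countably many classes contains a closed spacelike geodesic of $g_s$. The elements $\exp X$ have infinitely many $\Gamma$-inequivalent axes in the hyperbolic plane. So the classes are infinite in number, and they cannot all be represented by iterates of finitely many loops.
\end{proof}

\end{document}
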